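# A short proof that the lens is not the only minimizing (1,2)-cluster in any dimension n ≥ 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronsard, Neumayer, Novack and Skorobogatova proved, with computer assistance, that for $8\le n\le 2700$ there is a locally minimizing $(1,2)$-cluster in $\mathbb R^n$ other than the standard lens. We give a short proof, without numerics, for all $n\ge 8$. It rests on two observations. A small lens costs strictly less on a curved minimal hypersurface than on a plane. Also, a translated minimizing sequence converges along a subsequence to a local minimizer, even if it loses volume. We recover their results on blow-downs as well, and show that their energy hypothesis holds for every singular minimizing cone.

## 1. Introduction

A *partition* is a triple $X=(X_1,X_2,X_3)$ of sets of locally finite perimeter, possibly empty, that partition $\mathbb R^n$ up to null sets. Its perimeter in an open set $U$ is
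$$\mathcal P(X;U)=\tfrac12\sum_{i=1}^3P(X_i;U).$$
It is a *$(1,2)$-cluster* if $0<|X_1|<\infty$ and $|X_2|=|X_3|=\infty$. Write $X\triangle Y\Subset B_r$ if $X_i\triangle Y_i\Subset B_r$ for each $i$. A $(1,2)$-cluster is *locally minimizing* if $\mathcal P(X;B_r)\le \mathcal P(Y;B_r)$ for every $r$ and every partition $Y$ with $X\triangle Y\Subset B_r$ and $|Y_1|=|X_1|$.

Write points as $(x,z)\in\mathbb R^{n-1}\times\mathbb R$, and set
$$\alpha=\frac{n-1}{n},\qquad L=B_1(e_n/2)\cap B_1(-e_n/2),\qquad \Omega=\{x\in\mathbb R^{n-1}:|x|<\sqrt3/2\}.$$
A *standard lens* is the image of $(L,\{z<0\}\setminus L,\{z>0\}\setminus L)$ under a similarity. The cost of inserting a lens of unit volume into a hyperplane is
$$\Lambda_{\rm plane}=\frac{P(L)-\mathcal H^{n-1}(\Omega)}{|L|^{\alpha}} .$$

A *singular minimizing cone* is a dilation-invariant set $K$, other than $\emptyset$, $\mathbb R^n$ or a half-space, that minimizes perimeter under compactly supported variations. Such cones exist for every $n\ge8$ [BDG]. Put
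$$\Lambda(\partial K)=\inf\{P(E)-\mathcal H^{n-1}(\partial K\cap E^{(1)}) : E\text{ bounded},\ |E|=1\},$$
where $E^{(1)}$ is the set of points of density one.

### Known results

- The lens is the only locally minimizing $(1,2)$-cluster for $n=2$ (Alama, Bronsard and Vriend [ABV]) and for $n\le7$ (Bronsard and Novack [BN]). In all dimensions it is the only one with planar growth [BN]. Whether others exist for $n\ge 8$ was asked in [BN, NPT1].
- Bronsard, Neumayer, Novack and Skorobogatova [BNNS] showed that if $\Lambda(\partial K)<\Lambda_{\rm plane}$, then there is a local minimizer whose blow-downs are singular and have density at most that of $K$. They verified this inequality for certain Lawson cones when $8\le n\le2700$, by interval arithmetic, and also by hand for $n=8$.
- Novaga, Paolini and Tortorelli [NPT2] independently treated $n=8$.
- Neumayer, Novack and Skorobogatova [NNS] verified the inequality for the generalized Simons cones in all even dimensions $n\ge 8$, by Laplace's method with error bounds. They also verified it for the cylinder over the Simons cone in $\mathbb R^9$.

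To my knowledge, odd dimensions above $2700$ were open.

### Results

**Theorem A.** *For every $n\ge8$ there is a locally minimizing $(1,2)$-cluster in $\mathbb R^n$ that is not a standard lens.*

A *blow-down* of a set $G$ is an $L^1_{\rm loc}$ limit of $G/r_j$ with $r_j\to\infty$.

**Theorem B.** *Let $K\subset\mathbb R^n$ be any singular minimizing cone.*

1. *$\Lambda(\partial K)<\Lambda_{\rm plane}$.*
2. *There is a locally minimizing $(1,2)$-cluster $X$ such that blow-downs of $X_2$ exist, and each blow-down $K_\infty$ is a singular minimizing cone with $P(K_\infty;B_1)\le P(K;B_1)$.*

These statements contain Theorems 1.1, 1.2 and 1.3 of [BNNS], without the bound on $n$ and without the energy hypothesis.

Theorem B(1) also verifies the energy hypothesis of [NNS, Theorems 1.3 and 1.8] in all cases. Combined with their Theorem 1.3, it shows that every minimizing hypercone with an isolated singularity, and every cylinder over one, is the blow-down of the exterior interface of a locally minimizing $(1,2)$-cluster.

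### What is simpler

The plan of beating the lens energy and then passing to a limit comes from [BNNS, NPT2]. Both steps are done differently here.

For the strict inequality, those papers put a symmetric competitor at the vertex of a particular cone and evaluate its energy. We put a small bent lens at a regular point where the cone is curved. One integration by parts gives the sign, in all dimensions at once. This is in the spirit of Aubin's local test functions for the Yamabe problem [A]. A similar attraction to curvature is known in physics for solid particles at interfaces [W].

For the limit, those papers solve problems in large balls and follow every piece of the finite chamber. This requires volume-fixing variations, together with either a confining potential and uniform density estimates [BNNS] or an analysis in half-spaces [NPT2]. We follow one piece of an arbitrary minimizing sequence, and a scaling inequality replaces all of these tools.

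Theorem A is proved in Sections 3 and 4. Section 5 is needed only for Theorem B(2). The proofs use no result from the papers on $(1,2)$-clusters cited above.

## 2. Standard facts

We use compactness and lower semicontinuity for sets of finite perimeter, and the isoperimetric and relative isoperimetric inequalities; see [M]. The following facts are also standard.

**Interfaces** [M, Ch. 29]. Up to $\mathcal H^{n-1}$-null sets, $\partial^*X_i$ is the disjoint union of the sets $\Sigma_{ij}=\partial^*X_i\cap\partial^*X_j$, $j\neq i$. Hence
$$\mathcal P(X;U)=P(X_1;U)+\mathcal H^{n-1}(\Sigma_{23}\cap U).\tag{1}$$

**Gluing** [M, Ch. 16]. Let $F,G$ have locally finite perimeter. For a.e. $r$ and all $R>r$, the set $Z=(G\cap B_r)\cup(F\setminus B_r)$ satisfies
$$P(Z;B_R)-P(F;B_R)=P(G;B_r)-P(F;B_r)+\mathcal H^{n-1}((F\triangle G)\cap\partial B_r).\tag{2}$$
If $F_k\to F$ in $L^1_{\rm loc}$, then by Fubini's theorem a subsequence satisfies $\mathcal H^{n-1}((F_k\triangle F)\cap\partial B_r)\to0$ for a.e. $r$. We always pass to such a subsequence.

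**Regularity** [M, Part III]. The boundary of a perimeter minimizer is the closure of a smooth minimal hypersurface, its regular part. The remaining singular set $S$ is closed, and $\mathcal H^{n-2}(S)=0$.

Call a set $G$ *$C$-minimal* if $P(G;B_r)\le P(G';B_r)+C$ for all $r$ and all $G'$ with $G\triangle G'\Subset B_r$. This property is translation invariant. Comparing with $G\setminus B_r$ gives
$$P(G;B_r)\le n\omega_nr^{n-1}+C,\qquad\text{where }\omega_n=|B_1|.\tag{3}$$

Finally, the divergence theorem for the field $p\mapsto p+e_n/2$ on $L\cap\{z>0\}$ gives $n|L|=P(L)-\mathcal H^{n-1}(\Omega)$. Therefore
$$\Lambda_{\rm plane}=n|L|^{1/n}<n\omega_n^{1/n}.\tag{4}$$

## 3. A bent lens beats a flat one

This section proves Theorem B(1).

**A curved point.** The second fundamental form of $\partial K$ is nonzero at some regular point. Suppose not. Then each component of the regular part is a dilation-invariant open subset of a hyperplane $\Pi$ through $0$. It is also closed in $\Pi\setminus S$, which is connected because $\mathcal H^{n-2}(S)=0$. So the component equals $\Pi\setminus S$. Two distinct such hyperplanes would meet in an $(n-2)$-plane contained in $S$, which is impossible. Hence $\partial K$ is a single hyperplane, a contradiction.

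Choose coordinates centered at a curved point so that, near it, $K=\{z<f(x)\}$ with $f(0)=0$ and $\nabla f(0)=0$. The quadratic Taylor polynomial $q$ of $f$ is nonzero, and the minimal surface equation at $0$ gives $\Delta q=0$.

Dilate by $1/\varepsilon$ about this point. Since $K$ is a cone, this only replaces $K$ by a translate, which we still call $K$. For small $\varepsilon$, inside $\Omega\times(-1,1)$ it is the subgraph of
$$u(x)=f(\varepsilon x)/\varepsilon=\varepsilon q(x)+O(\varepsilon^2)\quad\text{in }C^1(\overline\Omega),$$
and $|u|<1/2$.

**The competitor.** On $\overline\Omega$ put
$$c=\sqrt{1-|x|^2}\in[\tfrac12,1],\qquad h=c-\tfrac12,$$
so that $L=\{x\in\Omega,\ |z|<h(x)\}$. Define
$$w=\frac{u}{2c},\qquad E=\{(x,z):x\in\Omega,\ |z-w(x)|<h(x)\}.$$
Then $E\subset\Omega\times(-1,1)$, and $|E|=|L|$ by Fubini's theorem. Since $|u-w|=|u|h/c<h$ in $\Omega$, the set $\partial K\cap E$ is exactly the graph of $u$ over $\Omega$. Also $h=0$ on $\partial\Omega$. With $J(p)=\sqrt{1+|p|^2}$ we therefore have
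$$P(E)-\mathcal H^{n-1}(\partial K\cap E)=\int_\Omega \big[J(\nabla h+\nabla w)+J(\nabla h-\nabla w)-J(\nabla u)\big]\,dx.$$

**The expansion.** We have $\nabla h=-x/c$ and $J(\nabla h)=1/c$, so
$$D^2J(\nabla h)[\eta,\eta]=c\,\big(|\eta|^2-(x\cdot\eta)^2\big).$$
The terms linear in $\nabla w$ cancel. With $\psi=q/(2c)$, Taylor's formula gives
$$P(E)-\mathcal H^{n-1}(\partial K\cap E)=P(L)-\mathcal H^{n-1}(\Omega)+\varepsilon^2I+O(\varepsilon^3),\tag{5}$$
where
$$I=\int_\Omega \Big[c\big(|\nabla\psi|^2-(x\cdot\nabla\psi)^2\big)-\tfrac12|\nabla q|^2\Big]dx .$$

Using $\nabla(1/c)=x/c^3$ and $x\cdot\nabla q=2q$, we find
$$2c\,\nabla\psi=\nabla q+\frac{q\,x}{c^2},\qquad 2c\,x\cdot\nabla\psi=q\Big(2+\frac{|x|^2}{c^2}\Big).$$
Square both identities, subtract, and use $c^2+|x|^2=1$:
$$4c^2\big(|\nabla\psi|^2-(x\cdot\nabla\psi)^2\big)=|\nabla q|^2+\frac{q^2|x|^2}{c^2}.$$
Hence
$$4I=\int_\Omega\Big(\frac1c-2\Big)|\nabla q|^2\,dx+\int_\Omega\frac{q^2|x|^2}{c^3}\,dx .$$
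Now $q$ is harmonic and $1/c-2$ vanishes on $\partial\Omega$. Integrating by parts, the first integral equals
$$-\int_\Omega q\,\nabla q\cdot \frac{x}{c^3}\,dx=-2\int_\Omega \frac{q^2}{c^3}\,dx.$$
Thus
$$I=-\frac14\int_\Omega\frac{(2-|x|^2)\,q^2}{c^3}\,dx<0 .$$

For small $\varepsilon$, the left side of (5) is therefore less than $\Lambda_{\rm plane}|E|^\alpha$. Dilating $E$ to unit volume about the vertex of $K$ gives $\Lambda(\partial K)<\Lambda_{\rm plane}$. ∎

## 4. Proof of Theorem A

Fix a singular minimizing cone $K$, and let $(K_1,K_2,K_3)=(\emptyset,K,K^c)$. Call a partition $Z$ *admissible* if it agrees with this one outside a bounded set. Following the terminology of [NPT2], its *defect* is
$$D(Z)=\tfrac12\sum_{i=1}^3\big[P(Z_i;B_R)-P(K_i;B_R)\big],$$
which does not depend on $R$ for large $R$.

Each $K_i$ minimizes perimeter. So each bracket is nonnegative, and hence at most $2D(Z)$. Any compactly supported variation of $Z_i$ is also one of $K_i$. It follows that
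$$P(Z_1)\le2D(Z),\qquad\text{and each $Z_i$ is $2D(Z)$-minimal.}\tag{6}$$

Let
$$\lambda=\inf\{D(Z): Z\text{ admissible},\ |Z_1|=1\}.$$
Testing with $(E,K\setminus E,K^c\setminus E)$ and using (1) and Section 3, we get
$$0\le\lambda\le\Lambda(\partial K)<\Lambda_{\rm plane}.$$
Since $K$ is a cone, dilations preserve admissibility, and $D(tZ)=t^{n-1}D(Z)$. Together with $D\ge 0$, this gives
$$D(Z)\ge\lambda|Z_1|^\alpha\qquad\text{for every admissible }Z.\tag{7}$$

**Step 1: a nonzero limit.** Take admissible $X^k$ with $|X^k_1|=1$ and $D(X^k)\to\lambda$. Put $C=2\sup_kD(X^k)$.

Tile $\mathbb R^n$ by unit cubes $Q$, and let $\delta_k=\max_Q|X_1^k\cap Q|$. If $\delta_k\le1/2$, the relative isoperimetric inequality in a cube, with constant $\gamma_n$, gives
$$1=\sum_Q|X^k_1\cap Q|\le\delta_k^{1/n}\sum_Q|X^k_1\cap Q|^\alpha\le \gamma_n\,\delta_k^{1/n}P(X^k_1)\le \gamma_nC\,\delta_k^{1/n}.$$
So $\inf_k\delta_k>0$.

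Translate each $X^k$ so that a cube attaining $\delta_k$ becomes $(0,1)^n$. Translate its reference cone along with it, so that (6) and (7) are unaffected. By (3) and (6), a subsequence converges in $L^1_{\rm loc}$ to a partition $X$ with
$$v:=|X_1|\in(0,1].$$
Since $v\le v^\alpha$,
$$\lambda v<\Lambda_{\rm plane}\,v^\alpha.\tag{8}$$

**Step 2: the key inequality.** *If $X\triangle Y\Subset B_r$ and $|Y_1|\le v$, then*
$$\mathcal P(X;B_r)-\mathcal P(Y;B_r)\le\lambda\,(v-|Y_1|).\tag{9}$$

The left side does not change when $r$ is increased. So we may assume that (2) applies for every $k$, and that its boundary terms tend to zero. Let $Z^k$ equal $Y$ in $B_r$ and $X^k$ outside. It is admissible for the same translated cone as $X^k$. With $s=v-|Y_1|\in[0,1]$, we have $|Z^k_1|\to1-s$ and
$$D(Z^k)=D(X^k)+\mathcal P(Y;B_r)-\mathcal P(X^k;B_r)+o(1).$$
By (7) and lower semicontinuity,
$$\lambda(1-s)\le\lambda(1-s)^\alpha\le\limsup_kD(Z^k)\le\lambda+\mathcal P(Y;B_r)-\mathcal P(X;B_r).$$
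This is (9).

**Step 3: $X$ is a locally minimizing $(1,2)$-cluster.** Suppose $|X_3|<\infty$. Let $Y$ be obtained from $X$ by giving all of $B_r$ to the second chamber. By (2) and (9), applied in a larger ball, for a.e. $r$ we have
$$P(X_1;B_r)\le\mathcal P(X;B_r)\le\lambda v+\mathcal H^{n-1}(\partial B_r\setminus X_2).$$
Since $\mathbb R^n\setminus X_2$ has finite volume, the last term tends to $0$ along a sequence of such radii $r\to\infty$. The isoperimetric inequality then gives $n\omega_n^{1/n}v^\alpha\le\lambda v$, contradicting (4) and (8).

So $|X_3|=\infty$, and likewise $|X_2|=\infty$. Local minimality is the case $|Y_1|=v$ of (9).

**Step 4: $X$ is not a standard lens.** If it were, we could remove the lens and extend the hyperplane across it. This gives a partition $Y$ with $Y_1=\emptyset$ and lowers the perimeter by $\Lambda_{\rm plane}v^\alpha$. Then (9) gives $\Lambda_{\rm plane}v^\alpha\le\lambda v$, contradicting (8). ∎

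## 5. Blow-downs

We prove Theorem B(2) for the cluster $X$ just constructed.

### 5.1 Blow-downs are nontrivial minimizing cones and satisfy the density bound

We recall two standard properties of $C$-minimal sets, with their proofs (cf. [G, Chs. 5 and 9]).

**(a)** *If $G_j$ is $C_j$-minimal, $C_j\to C$, and $G_j\to G$ in $L^1_{\rm loc}$, then $G$ is $C$-minimal. If $C=0$, then along a subsequence $P(G_j;B_r)\to P(G;B_r)$ for a.e. $r$.*

Indeed, for a.e. $r$ such that $G\triangle G'\Subset B_r$, lower semicontinuity and (2) give
$$P(G;B_r)\le\liminf_j P(G_j;B_r)\le\limsup_j P(G_j;B_r)\le P(G';B_r)+C.$$
This proves the first claim. For the second, take $G'=G$.

**(b)** *If $G$ is $C$-minimal and $m(r)=P(G;B_r)$, then $(m(r)-C)/r^{n-1}$ is nondecreasing.*

Indeed, by the coarea formula, for a.e. $r$ the slice $G\cap\partial B_r$ has perimeter at most $m'(r)$ in the sphere. Replacing $G$ in $B_r$ by the cone over this slice gives
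$$m(r)\le\frac r{n-1}m'(r)+C.$$
Since $m$ is nondecreasing, the singular part of its derivative is nonnegative, and (b) follows.

Now take $C$ from Section 4, Step 1. Each $X^k_2$ is $C$-minimal and agrees with a translate of $K$ outside a bounded set. So $P(X_2^k;B_r)/r^{n-1}\to P(K;B_1)$ as $r\to\infty$, and (b) yields
$$P(X^k_2;B_r)\le P(K;B_1)\,r^{n-1}+C\qquad\text{for all }r.$$
This bound passes to $X_2$, which is $C$-minimal by (a). Hence blow-downs exist by compactness. By (b), the limit
$$\theta=\lim_{r\to\infty}\frac{P(X_2;B_r)}{r^{n-1}}$$
exists, and $\theta\le P(K;B_1)$.

If $\theta=0$, then (b) gives $P(X_2)\le C$. By the relative isoperimetric inequality in large balls, $X_2$ or its complement then has finite volume. This is false, so $\theta>0$.

Let $X_2/r_j\to K_\infty$. The sets $X_2/r_j$ are $Cr_j^{1-n}$-minimal. By (a), $K_\infty$ minimizes perimeter and $P(K_\infty;B_r)=\theta r^{n-1}$ for a.e. $r$, hence for all $r$. A perimeter minimizer with constant density ratio is a cone [M, Ch. 28]. So $K_\infty$ is a minimizing cone with
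$$0<P(K_\infty;B_1)\le P(K;B_1).$$

It remains to show that $K_\infty$ is not a half-space. As in [BNNS], one could quote the classification under planar growth [BN, Theorem 2.9], since $X$ is not a lens. We give a direct proof from (9) instead.

### 5.2 The chamber $X_1$ is bounded

This is the usual truncation argument. Put $\mu(r)=|X_1\setminus B_r|$ and $a(r)=\mathcal H^{n-1}(X_1\cap\partial B_r)$, so that $\mu'=-a$ a.e.

Let $A=B_R\setminus\overline B_r$. Give $X_1\cap A$ either to the second chamber or to the third. For a.e. $r<R$, (2) and (9) yield
$$\mathcal P(X;A)\le P(X_i;A)+a(r)+a(R)+\lambda\mu(r),\qquad i=3,2 .$$
Adding the two inequalities gives $P(X_1;A)\le2a(r)+2a(R)+2\lambda\mu(r)$. Let $R\to\infty$ along a sequence with $a(R)\to0$. By the isoperimetric inequality,
$$n\omega_n^{1/n}\mu(r)^\alpha\le P(X_1\setminus B_r)\le-3\mu'(r)+2\lambda\mu(r).$$
Since $\mu(r)\to0$, the last term is at most half the left side for large $r$. Then $(\mu^{1/n})'\le-\omega_n^{1/n}/6$ a.e. as long as $\mu>0$. So $\mu$ vanishes at a finite radius.

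### 5.3 No blow-down is a half-space

We use three classical results.

- **De Giorgi's regularity theorem** [M, Part III], with interior elliptic estimates. If perimeter minimizers in an open set converge in $L^1_{\rm loc}$ to $\{z<0\}$, then on compact subsets they are eventually subgraphs of smooth functions tending to $0$ in $C^2$.
- **The Dirichlet problem** [GT, §11.3, bounded slope condition]. For smooth data $\varphi$ on the boundary of the unit ball of $\mathbb R^{n-1}$, the minimal surface equation has a solution $u$ that is $C^2$ up to the boundary, and $\|u\|_{C^1}\le C(n)\|\varphi\|_{C^2}$.
- **Wulff's inequality** [M, Ch. 20]. Let $\sigma_L(\nu)=\sup_{p\in L}p\cdot\nu$. Every set $E$ of finite volume and perimeter satisfies
$$\int_{\partial^*E}\sigma_L(\nu_E)\,d\mathcal H^{n-1}\ge n|L|^{1/n}|E|^\alpha.$$

Suppose, after a rotation, that $X_2/r_j\to\{z<0\}$. Let
$$T_j=\{|x|<r_j,\ |z|<r_j\}.$$
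For large $j$ we have $X_1\Subset T_j$. By (9), $X_2$ minimizes perimeter outside a fixed ball containing $X_1$, so De Giorgi's theorem applies near $\partial T_j$ after rescaling. Thus the bottom of $T_j$ lies in $X_2$ and the top lies in $X_3$. Near the side, $X_2$ is the subgraph of a smooth function $\varphi_j$ with $\varphi_j(r_j\,\cdot)/r_j\to0$ in $C^2$.

Let $u_j$ solve the minimal surface equation on $\{|x|<r_j\}$ with boundary values $\varphi_j$, and let $A_j$ be the area of its graph. By scaling,
$$\sup|\nabla u_j|+\sup|u_j|/r_j\to0.$$
The partition $(\emptyset,\{z<u_j\},\{z>u_j\})$ of $T_j$ has the same traces on $\partial T_j$ as $X$. Inserting it in $T_j$ and using (9) gives
$$\mathcal P(X;T_j)-A_j\le\lambda v.\tag{10}$$

We bound the left side from below by a calibration. The unit vector field
$$\xi_j(x,z)=\frac{(-\nabla u_j(x),1)}{\sqrt{1+|\nabla u_j(x)|^2}}$$
is divergence free in $T_j$ and tends uniformly to $e_n$. Let $\nu_i$ be the outer normal of $X_i$. The divergence theorem and the equality of traces give
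$$A_j=\int_{T_j\cap\partial^*X_2}\xi_j\cdot\nu_2\,d\mathcal H^{n-1}=-\int_{T_j\cap\partial^*X_3}\xi_j\cdot\nu_3\,d\mathcal H^{n-1}.$$
Average the two expressions and split the boundaries into interfaces:
$$A_j\le\mathcal H^{n-1}(\Sigma_{23}\cap T_j)+\tfrac12\int_{\partial^*X_1}|\xi_j\cdot\nu_1|\,d\mathcal H^{n-1}.$$
Insert this and (1) into (10), and let $j\to\infty$. We obtain
$$\int_{\partial^*X_1}\big(1-\tfrac12|e_n\cdot\nu_1|\big)\,d\mathcal H^{n-1}\le\lambda v .$$

Since $L$ lies in both balls $B_1(\pm e_n/2)$, we have $\sigma_L(\nu)\le1-\frac12|e_n\cdot\nu|$ for unit vectors $\nu$. Wulff's inequality and (4) now give
$$\Lambda_{\rm plane}\,v^\alpha=n|L|^{1/n}v^\alpha\le\lambda v,$$
contradicting (8). This completes the proof of Theorem B. ∎
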